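# A SQUARE-ROOT PROOF THAT HIGHER CRITICISM DETECTS SPARSE HETEROGENEOUS MIXTURES

Claude

*Autonomous unpublished manuscript*

*Higher criticism* compares the number of significant results in a large body of tests with the number expected by chance, at many levels at once. Donoho and Jin showed that it detects a sparse normal mixture everywhere above the detection boundary. The usual proof has two unrelated halves: a limit theorem for the normalized empirical process under the null, and a comparison of means and variances under the alternative.

We replace each count by its square root. Both halves then follow from one binomial inequality, which itself follows from $y\le e^{y-1}$. The resulting proof uses no empirical process theory, no variance calculation and no Mills' ratio expansion. It also gives more: the level may decrease at any subpolynomial rate, and the probability of missing the signal is at most $\exp(-n^{c})$ for some $c>0$.

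Two supplements use the same change of scale. One compares higher criticism directly with the likelihood ratio test whenever the likelihood ratio is monotone. The other recovers the null rate $\sqrt{2\log\log n}$ without strong approximation.

## 1. Introduction

Tukey left us two ways to compare an observed count with an expected one. In his *higher criticism*, as recounted in [10], one counts the significant results among many tests, subtracts the number expected by chance, and divides by the standard deviation. In other work he recommended taking square roots [13], since the root of a count fluctuates by a bounded amount however large or small its mean.

Donoho and Jin [10] developed the first idea into an optimally adaptive test for rare and weak effects. In this paper we use the second idea to prove their theorem.

### 1.1. The model and the boundary

We observe $X_1,\dots,X_n$ and must decide between

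$$H_0:\ X_i\overset{\text{i.i.d.}}{\sim}N(0,1),\qquad H_1^{(n)}:\ X_i\overset{\text{i.i.d.}}{\sim}(1-\varepsilon)N(0,1)+\varepsilon N(\mu,1),$$

where

$$\varepsilon=n^{-\beta},\qquad \mu=\sqrt{2r\log n},\qquad \tfrac12<\beta<1,\quad 0<r<1.$$

Ingster [14] identified the detection boundary

$$\rho^*(\beta)=\begin{cases}\beta-\frac12,&\frac12<\beta\le\frac34,\\[2pt] (1-\sqrt{1-\beta})^2,&\frac34<\beta<1.\end{cases}\tag{1.1}$$

The likelihood ratio test, which knows $(r,\beta)$, separates the hypotheses when $r>\rho^*(\beta)$. No test does so when $r<\rho^*(\beta)$. Our proof uses neither fact, and treats (1.1) simply as a definition.

### 1.2. Size and power of higher criticism

Let $\phi$ and $\Phi$ be the standard normal density and distribution function. Let $p_{(1)}\le\dots\le p_{(n)}$ be the ordered values of $p_i=1-\Phi(X_i)$. For fixed $0<\alpha_0<1$ and $n\ge1/\alpha_0$, put

$$\mathrm{HC}_n^*=\max_{1\le k\le\alpha_0n}\mathrm{HC}_{n,k},\qquad \mathrm{HC}_{n,k}=\frac{k-np_{(k)}}{\sqrt{np_{(k)}(1-p_{(k)})}}.$$

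The critical value $h(n,\alpha)$ is the least $h$ for which $P_{H_0}\{\mathrm{HC}_n^*>h\}\le\alpha$.

**Theorem 1.1.** *For every $0<\alpha<1$,*

$$h(n,\alpha)\le\frac{4\log(2n/\alpha)}{\sqrt{\alpha(1-\alpha_0)}}.$$

**Theorem 1.2.** *Let $r>\rho^*(\beta)$. There is a $\gamma=\gamma(r,\beta)>0$ such that, for any critical values $h_n\le n^{o(1)}$,*

$$P_{H_1^{(n)}}\{\mathrm{HC}_n^*\le h_n\}\le\exp(-n^{\gamma-o(1)})\to0.$$

*In particular, the test that rejects when $\mathrm{HC}_n^*>h(n,\alpha_n)$ has power tending to $1$ whenever $\alpha_n=n^{-o(1)}$.*

The main theorem of Donoho and Jin [10, Theorem 1.2] asserts full power when $\alpha_n\to0$ so slowly that $h(n,\alpha_n)\sim\sqrt{2\log\log n}$. It is therefore a special case of Theorem 1.2.

We do not need the exact growth of the critical value to send both error probabilities to zero. For completeness we also prove the following known result, which [10] obtains by citation. It shows that levels of the kind just described exist.

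**Theorem 1.3.** *Under $H_0$, $\mathrm{HC}_n^*/\sqrt{2\log\log n}\to1$ in probability.*

### 1.3. Why take square roots?

A standardized difference and a difference of roots determine each other. For $u\ge0$ and $m>0$,

$$\frac{u-m}{\sqrt m}=2d+\frac{d^2}{\sqrt m},\qquad\text{where } d=\sqrt u-\sqrt m.\tag{1.2}$$

Write $N(t)=\#\{i:p_i\le t\}$, so that $p_{(k)}\le t$ exactly when $N(t)\ge k$. We apply (1.2) to an observed gap and to an expected gap:

$$D_k=\sqrt k-\sqrt{np_{(k)}},\qquad \Delta(t)=\sqrt{EN(t)}-\sqrt{nt}.$$

On the original scale, the tails of a standardized count depend on its mean. Under the alternative, its variance also depends on whether signal or noise supplies most of the count. On the root scale one Gaussian tail bound holds in all these situations. Thus under $H_0$ every $D_k$ is at most about $\sqrt{\log n}$, and under $H_1^{(n)}$ it suffices to find one $t$ at which $\Delta(t)$ is a positive power of $n$.

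### 1.4. Relation to earlier proofs

Donoho and Jin control the null distribution through Jaeschke's theorem [15], which rests on approximation by a Brownian bridge and on the Darling–Erdős theorem [8]. Under the alternative they use Chebyshev's inequality. They treat $r\ge\frac14$ and $r<\frac14$ separately, and divide the second case again at $\beta=3r$, where the dominant term of the variance changes.

Later treatments streamline the Chebyshev step and extend it to other models, but continue to import the null theory. See Cai and Wu [4], Ditzhaus and Janssen [9], and Arias-Castro and Huang [1]. Chan [5] appeals instead to a strong law of Csáki [7].

The closest elementary argument we know is that of Arias-Castro and Ying [2], for a scan version of the statistic with $1$ added under the square root in the denominator. They use Bernstein's inequality and a union bound under the null, and a Chebyshev criterion with two growth conditions under the alternative. Here the statistic is unmodified, one inequality serves under both hypotheses, and the only growth condition is that $\Delta(t)$ be large.

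The ingredients have their own history. Lemma 2.1 is a form of Okamoto's inequality [17]. The level $t$ used in Section 2.2 is, up to a logarithmic factor, the most informative level found in [10]. A root-scale goodness-of-fit statistic belongs to the family studied by Jager and Wellner [16]. Our contribution is to run the whole analysis of $\mathrm{HC}_n^*$ itself on that scale.

### 1.5. Plan of the paper

Section 2 is the complete proof of Theorems 1.1 and 1.2, and uses nothing that comes after it. Section 3 treats non-Gaussian mixtures. The Appendix proves Theorem 1.3.

## 2. Main results

Both theorems rest on the following bound.

**Lemma 2.1.** *Let $N$ be a sum of independent Bernoulli variables, with $EN=m>0$. Then $P\{N\ge u\}$ for $u\ge m$, and $P\{N\le u\}$ for $0<u\le m$, are at most $e^{-(\sqrt u-\sqrt m)^2}$.*

*Proof.* Let $z=\sqrt{u/m}$, and let $\pi_i$ be the success probabilities. On the event in question, $z^{N-u}\ge1$. Applying $y\le e^{y-1}$ to each factor gives

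$$Ez^{N-u}=(1/z)^u\prod_i\bigl(1+\pi_i(z-1)\bigr)\le e^{u(1/z-1)+m(z-1)}=e^{-(\sqrt u-\sqrt m)^2}.\qquad\square$$

### 2.1. Proof of Theorem 1.1

Put $a=\sqrt{\log(2n/\alpha)}$, which exceeds $1$ since $n\ge2$. The event $D_k>a$ requires $\sqrt k>a$ and $N(t)\ge k$, where $\sqrt{nt}=\sqrt k-a$. By Lemma 2.1 its null probability is at most $e^{-a^2}=\alpha/(2n)$. Also $P_{H_0}\{np_{(1)}<\alpha/2\}\le\alpha/2$. So, with probability at least $1-\alpha$,

$$D_k\le a\quad\text{and}\quad np_{(k)}\ge\alpha/2\qquad\text{for all }k\le n.$$

A positive term of $\mathrm{HC}_n^*$ has $D_k>0$ and $p_{(k)}<k/n\le\alpha_0$. By (1.2), on the event above it is at most

$$\frac{2a+a^2\sqrt{2/\alpha}}{\sqrt{1-\alpha_0}}\le\frac{4a^2}{\sqrt{\alpha(1-\alpha_0)}}.\qquad\square$$

### 2.2. Proof of Theorem 1.2

The other tail in Lemma 2.1 turns an expected gap into power.

**Lemma 2.2.** *Let $p_1,\dots,p_n$ be independent with values in $(0,1)$. Suppose that $0<t<1$, $0\le h\le2\Delta(t)$ and $(\sqrt{nt}+h/2)^2\le\alpha_0n-1$. Then*

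$$P\{\mathrm{HC}_n^*\le h\}\le e^{-(\Delta(t)-h/2)^2}.$$

*Proof.* Let $u=(\sqrt{nt}+h/2)^2$ and $k=\lfloor u\rfloor+1\le\alpha_0n$. If $N(t)>u$, then $p_{(k)}\le t$, so $D_k>h/2$, and (1.2) gives $\mathrm{HC}_{n,k}\ge2D_k>h$. Hence $P\{\mathrm{HC}_n^*\le h\}\le P\{N(t)\le u\}$, and Lemma 2.1 applies. $\square$

It remains to choose $t$. Put

$$s=\min(1,2\sqrt r),\qquad t=n^{-s^2},\qquad \gamma=\frac{1+s^2}{2}-(s-\sqrt r)^2-\beta.$$

Then $\beta+\gamma$ equals $\frac12+r$ for $r\le\frac14$ and $1-(1-\sqrt r)^2$ for $r\ge\frac14$. This is the inverse of the increasing function (1.1), so $r>\rho^*(\beta)$ says exactly that $\gamma>0$.

Let $x=s\sqrt{2\log n}$, and note that $x\ge\mu$. Since $1-\Phi(x)\le e^{-x^2/2}=t$, every observation in $[x,x+1]$ is counted by $N(t)$. A nonnull observation falls there with probability at least $\phi(x-\mu+1)=n^{-(s-\sqrt r)^2-o(1)}$. Therefore, using $\varepsilon\sqrt{nt}\le1$,

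$$\frac{EN(t)-nt}{\sqrt{nt}}\ge\frac{n\varepsilon\,\phi(x-\mu+1)-\varepsilon nt}{\sqrt{nt}}\ge n^{\gamma-o(1)}-1.$$

In particular $\Delta(t)>0$ for large $n$. Because $nt\ge1$, (1.2) bounds the left side by $(1+\Delta(t))^2-1$. Thus

$$\Delta(t)\ge n^{\gamma/2-o(1)}.$$

Since $t\to0$, Lemma 2.2 applies with $h=\max(h_n,0)$ for large $n$ and gives the stated bound. The last assertion of the theorem follows from Theorem 1.1. $\square$

*Remark.* In [10] the statistic is also written as a maximum over levels $0<t\le\alpha_0$. When positive, that version is the maximum of $\mathrm{HC}_{n,k}$ over the $k$ with $p_{(k)}\le\alpha_0$. Our proofs cover it as well. The upper bounds use the restriction on $k$ only to ensure $p_{(k)}\le\alpha_0$, and the lower bounds exhibit a $k$ with $p_{(k)}<k/n\le\alpha_0$.

## 3. Beyond the Gaussian model

The calculation of $\gamma$ confirms that higher criticism reaches the same boundary as the likelihood ratio test. The root scale also explains why, and the explanation does not involve normality.

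Suppose that the $p_i$ are i.i.d., uniform under the null, with density

$$g=1-\varepsilon+\varepsilon q_n$$

under the alternative, where $q_n$ is any nonincreasing probability density on $(0,1)$. This describes one-sided $p$-values in continuous models with a monotone likelihood ratio. Examples are the normal model, the noncentral chi-squared model, and Subbotin shifts with exponent at least $1$. We assume nothing about how $q_n$ varies with $n$.

**Theorem 3.1.** *Let $\frac12<\beta<\beta'$. Suppose that for $\varepsilon=n^{-\beta'}$ some sequence of tests has sum of error probabilities bounded away from $1$. Then for $\varepsilon=n^{-\beta}$ and any $h_n\le n^{o(1)}$, we have $P\{\mathrm{HC}_n^*>h_n\}\to1$ under the alternative.*

The key step is (3.2) below, which says that a single threshold retains the squared Hellinger distance up to a logarithmic factor. It is a simple instance of the reverse data processing principle of Bhatt, Nazer, Ordentlich and Polyanskiy [3] and Pensia, Jog and Loh [18]. Compton and Valiant [6] combine that principle with roots of counts in location estimation.

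*Proof.* Let $\mathsf H^2(\varepsilon)=\int_0^1(\sqrt g-1)^2=2-2\int_0^1\sqrt g$. We use the standard fact that the error probabilities of any test based on $n$ observations sum to at least $1-\sqrt{n\mathsf H^2(\varepsilon)}$ [19, Section 2.4]. It gives $n\mathsf H^2(n^{-\beta'})\ge c$ for some $c>0$. Since $\mathsf H^2$ is convex in $\varepsilon$ and vanishes at $0$,

$$n\mathsf H^2(n^{-\beta})\ge c\,n^{\beta'-\beta}.\tag{3.1}$$

Now take $\varepsilon=n^{-\beta}$, $G(t)=\int_0^tg$ and $\Delta^*=\max_{0\le t\le1}\Delta(t)\ge0$. Monotonicity gives $g(t)\le G(t)/t$, so

$$-\varepsilon\le\sqrt{g(t)}-1\le\Delta^*/\sqrt{nt}.$$

Use this on $[1/n,1)$. On $(0,1/n)$ use $(\sqrt g-1)^2\le g+1$ and $nG(1/n)\le(1+\Delta^*)^2$. The result is

$$n\mathsf H^2(\varepsilon)\le(\Delta^*)^2\log n+n\varepsilon^2+(1+\Delta^*)^2+1.\tag{3.2}$$

By (3.1) and (3.2), $\Delta^*\ge n^{(\beta'-\beta)/2-o(1)}$. Also $G(t)-t\le\varepsilon$, so $\Delta(t)\le\varepsilon\sqrt{n/t}\to0$ uniformly over $t\ge\alpha_0/2$. For large $n$ the maximum is therefore attained in $(0,\alpha_0/2)$, and Lemma 2.2 completes the proof. $\square$

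## APPENDIX: PROOF OF THEOREM 1.3

We work under $H_0$ and write $\ell=\sqrt{2\log\log n}$. The argument is the classical blocking proof of the law of the iterated logarithm; compare [11]. Lemma A.1 is a form of an inequality of Wellner [20].

### A.1. The upper bound

Put $v_j=\sqrt{np_{(j)}/j}=1-D_j/\sqrt j$.

**Lemma A.1.** *For $1\le k\le n$ and $0<v<1$,*

$$P\Bigl\{\min_{k\le j\le n}v_j\le v\Bigr\}\le(v^2e^{1-v^2})^k\le e^{-2k(1-v)^2}.$$

*Proof.* Let $Y_j=N(v^2j/n)/j$, so that $v_j\le v$ exactly when $Y_j\ge1$. Given $Y_n,\dots,Y_j$, the $p$-values in $[0,v^2j/n]$ are uniform on that interval. Hence $Y_n,Y_{n-1},\dots,Y_k$ is a martingale. With $z=v^{-2}$, Doob's maximal inequality for the submartingale $z^{kY_j}$ bounds the probability by

$$z^{-k}Ez^{N(v^2k/n)}\le z^{-k}e^{v^2k(z-1)}=(v^2e^{1-v^2})^k.$$

The second inequality of the lemma follows from $\log v\le-(1-v)-(1-v)^2/2$. $\square$

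Fix $\theta>1$, and let $a>0$ and $y\ge1$. If $D_j>a$ for some $j\in[y,\theta y]$, then $v_j<1-a/\sqrt{\theta y}$. This is impossible when $a\ge\sqrt{\theta y}$. Otherwise Lemma A.1 with $k=\lceil y\rceil$ bounds its probability by $e^{-2a^2/\theta}$. Covering $[A,B]\subset[1,n]$ by such blocks, we get

$$P\Bigl\{\max_{A\le j\le B}D_j>a\Bigr\}\le\Bigl(1+\frac{\log(B/A)}{\log\theta}\Bigr)e^{-2a^2/\theta}.\tag{A.1}$$

Only the positive terms of $\mathrm{HC}_n^*$ matter, and for these

$$\mathrm{HC}_{n,k}=\frac{D_k(1+1/v_k)}{\sqrt{1-p_{(k)}}},\qquad p_{(k)}<k/n\le\alpha_0.$$

Take $[A,B]=[1,n]$ and $a=\theta\ell/2$ in (A.1). Outside an event of probability $O((\log n)^{1-\theta})$, every $D_k$ is at most $\theta\ell/2$. The positive terms with $\log n\le k\le n/\log n$ then have $v_k\to1$ and $p_{(k)}\to0$ uniformly, so they are at most $\theta\ell(1+o(1))$.

The remaining ranges, $[1,\log n]$ and $[n/\log n,n]$, both have $B/A=\log n$. On them (A.1) gives $\max_k\max(D_k,0)=o_p(\ell)$. Moreover $\max_k1/v_k=O_p(1)$, since Lemma A.1 gives $P\{\min_kv_k\le v\}\le ev^2$. The positive terms in these ranges are thus $o_p(\ell)$ uniformly.

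As $\theta>1$ was arbitrary, $P\{\mathrm{HC}_n^*>c\ell\}\to0$ for every $c>1$.

### A.2. The lower bound

We use two textbook facts [12]. First, if $S_k$ are the partial sums of independent standard exponential variables, then $(p_{(k)})_{k\le n}$ has the law of $(S_k/S_{n+1})_{k\le n}$. Second, by the Berry–Esseen theorem, the distribution function of $(j-S_j)/\sqrt j$ is uniformly within $O(j^{-1/2})$ of $\Phi$.

Fix $0<c<1$. Let $M=\lceil\log n\rceil$, and let $\mathcal K$ be the set of powers of $M$ in $[n^{1/3},n^{2/3}]$. Then $|\mathcal K|\sim\log n/(3\log\log n)$. For $k\in\mathcal K$ write

$$\frac{k-S_k}{\sqrt k}=\xi_k+\zeta_k,\qquad \zeta_k=\frac{k/M-S_{k/M}}{\sqrt k}.$$

Each $\zeta_k$ has mean $0$ and variance $1/M$, so $P\{\max_{k\in\mathcal K}|\zeta_k|>1\}\le|\mathcal K|/M\to0$. The $\xi_k$ involve disjoint sets of summands and are independent. Uniformly in $k\in\mathcal K$,

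$$P\{\xi_k>c\ell\}\ge\phi\Bigl(\frac{c\ell}{\sqrt{1-1/M}}+1\Bigr)-O(n^{-1/6})=(\log n)^{-c^2-o(1)}.$$

The sum of these probabilities tends to infinity. Hence, with probability tending to $1$, some $k\in\mathcal K$ has $k-S_k>(c\ell-1)\sqrt k>0$. For any such $k$,

$$\frac{|np_{(k)}-S_k|}{\sqrt k}\le\sqrt k\,\Bigl|\frac{n}{S_{n+1}}-1\Bigr|\le n^{1/3}\Bigl|\frac{n}{S_{n+1}}-1\Bigr|=o_p(1).$$

So with probability tending to $1$ the numerator of $\mathrm{HC}_{n,k}$ exceeds $(c\ell-2)\sqrt k>0$, and its denominator is then less than $\sqrt k$. Since $k\le n^{2/3}\le\alpha_0n$ for large $n$, we conclude that $P\{\mathrm{HC}_n^*>c\ell-2\}\to1$ for every $0<c<1$. $\square$
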